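\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\L}{\mathcal{L}}
\def\cset#1#2{\{#1 : #2\}}
\def\seq#1#2{\langle#1 : #2\rangle}
\def\tp{\mathrm{tp}}

\begin{document}
\title[The strict order property and automorphisms]
{The strict order property and automorphisms:\\ a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by compactness and the pigeonhole principle,
of the theorem of Kikyo and Shelah that generic automorphisms cannot be
axiomatized in the presence of the strict order property.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a model complete $\L$-theory, not necessarily complete.
Write $T_\sigma$ for the theory of pairs $(M,\sigma)$, where
$M \models T$ and $\sigma$ is an automorphism of $M$.
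The automorphism is called generic when the pair is existentially
closed among the models of $T_\sigma$.
One would like to know for which $T$ genericity is a first order
condition, that is, for which $T$ the theory $T_\sigma$ has a model
companion $TA$.

The model companion exists for algebraically closed fields
\cite{CH}, \cite{Mac}, and Baldwin and Shelah \cite{BS} characterized
the stable theories for which it exists.
It is conjectured never to exist for unstable $T$;
see \cite{BK} for recent work.
Kikyo \cite{K} proved this when $T$ lacks the independence property,
and also when $T_\sigma$ has the amalgamation property.
Kikyo and Shelah \cite{KS} proved it when $T$ has the strict order
property. Laskowski and Pal \cite{LP} gave related arguments for
linear orders and ordered abelian groups, but the argument of
\cite{KS} is the only earlier proof of the general theorem known to us.

The difficult step in \cite{KS} is the following.
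Suppose that $a_n = \sigma^n(a)$ is an increasing sequence in $M$ with
an upper bound $c$. One has to find $b$ and $b'$ in an elementary
extension such that
\[
a < b' < b < c \quad\text{and}\quad
\tp_\L(b'/M) = \sigma(\tp_\L(b/M)).
\]
Kikyo and Shelah work in a large saturated model above $M$.
To each upper bound $d$ of the sequence they attach the set of
formulas over $M$ satisfied by smaller upper bounds.
They show that these sets stabilize as $d$ decreases and that the
limiting set is $\sigma$-invariant, and then choose first $b$ and
afterwards $b'$.

We observe that this construction is unnecessary if one looks for $b$
and $b'$ together. Any finite part of the requirement is already met
inside the orbit, by a pair $(a_j,a_{i+1})$ which the pigeonhole
principle provides. The resulting proof uses no stabilization argument,
no auxiliary submodel of a saturated model, and no indiscernibles.
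It also adapts to acyclic relations that are not transitive,
as we note at the end.

The formula $\psi$ below, the two assertions about it, the proof of
the easier assertion, and the use made of the pair $b,b'$ all come from
\cite{KS}. The overall plan goes back to \cite{K}, as does the idea of
extending $\sigma$ by means of a type approximated along the orbit.
There it is an average type, which in general need not be complete.
Our contribution is the way the pair $b,b'$ is found.

We use two textbook facts; see for example \cite{H}.
\begin{enumerate}
\item[(A)] If $T$ is model complete, then embeddings between its models
are elementary, and every $\L$-formula is equivalent modulo $T$ to an
existential one. Moreover $T_\sigma$ has $\forall\exists$ axioms, so the
models of $TA$, if it exists, are exactly the existentially closed
models of $T_\sigma$.
\item[(B)] An elementary map between subsets of a structure extends to
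an automorphism of some elementary extension.
\end{enumerate}

Throughout, $a,b,c,m$ are finite tuples, on which $\sigma$ acts
coordinatewise, and $u,x,y,z$ are finite tuples of variables.
A complete theory has the strict order property if, for some formula
$\theta(u,x)$, the sets defined by instances $\theta(u,a)$ in some model
include an infinite chain under inclusion.

\section{Main Theorem}

\begin{theorem}[Kikyo and Shelah]
Suppose that $T$ is model complete and that some completion of $T$ has
the strict order property. Then a model companion of $T_\sigma$ does
not exist.
\end{theorem}

\begin{proof}
Suppose that $TA$ exists. Let $\theta$ witness the strict order
property, and let $x<y$ be the $\L$-formula saying that $\theta(u,x)$
defines a proper subset of the set defined by $\theta(u,y)$.
This is a strict partial order in every $\L$-structure.

By compactness, some model of $T$ contains a chain with more than
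$2^{|\L|+\aleph_0}$ members. Two of them, say $a<a'$, have the same
type. By (B), an automorphism of an elementary extension sends $a$ to
$a'$. Extending further and using (A), we obtain a model of $TA$ in
which $a<\sigma(a)$. Put $a_n=\sigma^n(a)$, so that $a_i<a_j$ whenever
$i<j<\omega$, and let
\[
\psi(x) \equiv \exists y\,\bigl(a<\sigma(y)<y<x\bigr).
\]

\medskip

\noindent
{\bf Claim.} In every elementary extension $(M,\sigma)$ of this model,
\begin{enumerate}
\item if $c \in M$ and $a_n<c$ for all $n<\omega$, then $\psi(c)$ holds;
\item $\psi(a_n)$ fails for all $n<\omega$.
\end{enumerate}

\medskip

The Claim yields the theorem. Indeed, by (2), each finite subset of
$\cset{a_n<x}{n<\omega}\cup\{\neg\psi(x)\}$ is satisfied by some $a_j$.
The whole set is therefore realized in an elementary extension,
contrary to (1).

For (2), a tuple $b$ with $a<\sigma(b)<b<a_n$ would give, on applying
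powers of $\sigma$, the cycle
\[
a_n=\sigma^n(a)<\sigma^{n+1}(b)<\cdots<\sigma(b)<b<a_n .
\]

For (1), let $\Gamma(y,z)$ consist of the formula $a<z<y<c$ together
with all the formulas
\[
\varphi(y,m)\leftrightarrow\varphi(z,\sigma(m))
\qquad(\varphi\text{ an $\L$-formula},\ m\in M).
\]
We regard these as $\L$-formulas with parameters in $M$, and check that
$\Gamma$ is finitely satisfiable in $M$.
Finitely many formulas $\varphi(y,m)$ divide the tuples $a_n$ into
finitely many classes according to their truth values.
One class is infinite, so it contains $a_i$ and $a_j$ with $i+1<j$.
For each of the given formulas we then have, in $M$,
\[
\varphi(a_j,m)\iff\varphi(a_i,m)\iff\varphi(a_{i+1},\sigma(m)),
\]
the second equivalence because $\sigma$ is an automorphism.
Also $a<a_{i+1}<a_j<c$. Thus $(y,z)=(a_j,a_{i+1})$ satisfies the given
finite part of $\Gamma$.

Let $(b,b')$ realize $\Gamma$ in an $\L$-elementary extension of $M$.
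The equivalences in $\Gamma$ say precisely that
$\sigma\cup\{b\mapsto b'\}$ is a well-defined elementary map.
By (B), it extends to an automorphism $\tau$ of some $N\succ M$.
Then $(N,\tau)$ is a model of $T_\sigma$ extending $(M,\sigma)$,
and $b$ witnesses $\psi(c)$ in it.
By (A), $\psi$ is existential modulo $T_\sigma$ and $(M,\sigma)$ is
existentially closed. Hence $\psi(c)$ holds in $(M,\sigma)$.
\end{proof}

\begin{remark}
Transitivity can be dispensed with. Let $T$ be model complete, and
suppose that in some $M_0\models T$ an $\L$-formula $x<y$ defines a
relation without loops or directed cycles, for which there is a sequence
$\seq{a_n}{n<\omega}$ with $a_i<a_j$ whenever $i<j$.
Then $T_\sigma$ has no model companion.

To see this, use Ramsey's theorem and compactness to take such a
sequence indiscernible, in an elementary extension of $M_0$.
The shift $a_n\mapsto a_{n+1}$ is then elementary. So if $TA$ exists,
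(A) and (B) give a model of $TA$ in which $a_n=\sigma^n(a_0)$ and whose
$\L$-reduct is an elementary extension of $M_0$.
Put $a=a_0$. From the definition of $\psi$ onwards, the proof above uses
only two properties of $<$: that $a_i<a_j$ for $i<j$, and that there are
no cycles. Both persist in $\L$-elementary extensions, so the proof
applies unchanged, with a string of inequalities read as the conjunction
of its consecutive links.

The hypothesis here is the fully finite strong order property.
An example of Adler, verified in detail by Khanaki
\cite[Theorem~1.2]{Kh}, shows that it is strictly weaker than the strict
order property.
\end{remark}

\end{document}
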